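\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Throughput Upper Bounds\\
for Wireless Networks With Random Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note revisits the converse theorem of Cui, Haimovich, Somekh, Poor,
and Shamai for networks of $n$ source--destination pairs whose channel
gains are independent and identically distributed, with finite mean and
variance. Its contributions are as follows:
\begin{enumerate}
\item The $O(n^{1/3})$ single-hop bound and the $O(n^{1/2})$ two-hop and
multihop bound are derived from $(x+y)^2\le 2x^2+2y^2$, symmetry, and one
union bound. The failure probabilities decay at the same rates as in the
original proof, but no tail estimate for the interference is needed.
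\item An example shows that the two-hop bound depends on a convention of
the original proof, which ties the number of relays to the number of
concurrent transmissions.
\end{enumerate}
\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that $n$ sources share a wireless medium and that
each has packets for its own destination. The packets may travel directly,
through one layer of relays, or through several layers. Every transmission
interferes with all the others, which raises two questions:
\begin{enumerate}
\item How many transmissions can succeed at once under each protocol?
\item Which properties of the fading are responsible for the limit?
\end{enumerate}
Cui \emph{et al.} \cite{CHSPS} gave upper bounds for the first question
that cover every fading law with finite mean and variance. We give a
simpler proof of their theorem, in which these two moments enter through a
single algebraic inequality.

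\subsection{Background and Motivation}

The scaling laws of Gupta and Kumar \cite{GK} concern networks in which
distance determines the channel gains. Gowaikar, Hochwald, and Hassibi
\cite{GHH} introduced the random connection model, where the gains are
independent and identically distributed (i.i.d.). With Rayleigh fading,
this model has throughput of order $\log n$ for one hop \cite{EMK} and for
two hops \cite{CHSP}.

The general converse in \cite{CHSPS} is a first moment argument. Its
technical core is the following estimate: when $k$ transmitters are on, a
given link succeeds with probability $O(1/k^2)$. To obtain it,
\cite[App.~A]{CHSPS} splits according to whether the interference exceeds
a threshold. Small interference is handled by a large deviation theorem
quoted from Maurer \cite{Maurer}, and a large signal is handled by
Chebyshev's inequality. The threshold is then chosen in a range where both
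bounds apply, and the two terms are compared for large $k$.

We look instead at the \emph{shares} of the total received power that the
$k$ transmitters contribute. The shares are identically distributed and
sum to one, and a successful link must hold a fixed fraction of the total.
A two-line computation of their second moment replaces the whole of that
appendix, including the quoted theorem.

\subsection{Main Results}

The assumptions are those of \cite{CHSPS}: i.i.d.\ gains whose law may
depend on $n$, on-off transmission at a fixed rate, single-user decoding,
and relay layers in which $m$ relays carry $m$ concurrent transmissions.
The scheduler may know every gain.

\smallskip
\begin{theorem}[Cui et al.]
For fading laws with finite mean and variance, single-hop schemes have
throughput $O(n^{1/3})$ and two-hop schemes have throughput $O(n^{1/2})$.
Further hops do not improve on the two-hop scaling.
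\end{theorem}
\smallskip

As in \cite{CHSPS}, the two bounds hold for all schedules simultaneously,
outside events of probability $e^{-\Omega(n^{1/3})}$ and
$e^{-\Omega(n^{1/2})}$, respectively. We obtain both from one inequality
that is valid for every network size. The proof uses no result from the
works cited. The achievability theorems of \cite{CHSPS} are separate
statements and are not treated here.

\subsection{Related Work}

The closest work is \cite{CHSPS}, and we know of no other proof of its
theorem. The union bound over sets of links and the bottleneck argument
for multihop schemes come from that paper. Shariatpanahi \emph{et al.}
later achieved single-hop throughput $n^{1/3-\delta}$ for each $\delta>0$
\cite{SKAS1}, and gave an upper bound for laws with exponentially bounded
tails \cite{SKAS2}. The chance that one signal dominates many others is
the capture probability, whose limit was studied by Hajek, Krishna, and
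LaMaire \cite{HKL}.

The expected sum of squared shares is a classical quantity \cite{MO,FJT},
and its $O(1/k)$ decay under finite variance is known. Our way of bounding
it is borrowed from self-normalized importance sampling: replace the
random total by its mean, and control the error using the boundedness of
the normalized weights. Indeed, \cite[Th.~2.1]{APSS} yields such a bound
when its test function is an independent random sign. What this note adds
is the observation that this device, together with symmetry, is all the
analysis that the network converse requires.

\subsection{Organization of the Paper}

Section~\ref{sec:model} fixes the model and Section~\ref{sec:upper} proves
the theorem. Section~\ref{sec:relays}, which the proof does not use,
explains the role of the number of relays. Section~\ref{sec:end}
concludes.

\section{System Model}
\label{sec:model}

A hop consists of a set of transmitters and a disjoint set of receivers.
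The power gains $\gamma_{i,j}\ge0$ from transmitter $i$ to receiver $j$
are i.i.d., with mean $\mu>0$ and variance $\sigma^2<\infty$. Their law is
otherwise arbitrary and may change with $n$, while $\mu$ and $\sigma$ stay
fixed.\footnote{It suffices that $\sigma/\mu$ stay bounded. If $\mu=0$,
no transmission succeeds.}

Each active transmitter sends one packet, at a common power and at rate
$R_0=\log(1+\beta_0)$, where $\beta_0>0$ is a constant. If $\mathcal S$ is
the active set, the link from $i\in\mathcal S$ to $j$ \emph{succeeds} when
its signal-to-interference-plus-noise ratio (SINR) satisfies
\begin{equation}
\label{eq:sinr}
\frac{\gamma_{i,j}}
{1/\rho+\sum_{t\in\mathcal S\setminus\{i\}}\gamma_{t,j}}\ge\beta_0 .
\end{equation}
Here $\rho\in(0,\infty)$ is the ratio of transmit power to noise power.

Call a link \emph{admissible} if the protocol may use it to carry a
packet. A single-hop scheme has $n$ admissible links, one for each
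source--destination pair. With $m$ decode-and-forward relays per layer,
the first and last hops have $nm$ admissible links each.

A set of admissible links is \emph{valid} if no two of them share a node
and all of them succeed when exactly their transmitters are on. Let $K$ be
the largest size of a valid set. Silencing a transmitter never harms
another link, so subsets of valid sets are valid. For the same reason, the
throughput of the hop under the best schedule is $KR_0$, provided that
each receiver takes at most one packet. This proviso is automatic for
single-hop schemes. For relaying it follows from $\beta_0\ge1$, which
\cite{CHSPS} assumes and which Remark~\ref{rmk:low} removes.

Following \cite[Sec.~III]{CHSPS}, a relaying scheme with $m$ relays per
layer supports throughput $mR_0$, up to the time-sharing factor, when
every hop has a valid set of size $m$. Thus the two-hop and multihop
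statements bound the values of $m$ for which this can happen.

\section{Throughput Upper Bounds Under Finite Mean and Variance}
\label{sec:upper}

We now state the theorem quantitatively. Put
\[
b=1+\frac1{\beta_0},\qquad
c=2b^2\Bigl(1+\frac{2\sigma^2}{\mu^2}\Bigr).
\]

\setcounter{theorem}{0}
\begin{theorem}
\label{thm:main}
In a hop with $N$ admissible links, every integer $k\ge1$ satisfies
\begin{equation}
\label{eq:main}
\Pr[K\ge k]\le\Bigl(\frac{ecN}{k^3}\Bigr)^{k}.
\end{equation}
Consequently, the throughput is $O(n^{1/3})$ for single-hop schemes with
probability $1-e^{-\Omega(n^{1/3})}$, and $O(n^{1/2})$ for two-hop schemes
with probability $1-e^{-\Omega(n^{1/2})}$. Further hops do not improve on
the two-hop scaling.
\end{theorem}

\begin{IEEEproof}
Fix $k$ admissible links with no node in common, and switch on their
transmitters. At one of the $k$ receivers, let $X_1,\dots,X_k$ be the
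incoming gains, with $X_1$ the desired one. Let $S=\sum_iX_i$, and define
the shares $W_i=X_i/S$, with $W_i=0$ if $S=0$. By \eqref{eq:sinr}, success
forces $X_1>\beta_0(S-X_1)$, and hence $bW_1>1$.

Multiply the inequality $(k\mu)^2\le 2S^2+2(S-k\mu)^2$ by $\sum_iW_i^2$.
Since $SW_i=X_i$ and $\sum_iW_i^2\le1$, we get
\begin{equation}
\label{eq:key}
(k\mu)^2\sum_{i=1}^kW_i^2\le 2\sum_{i=1}^kX_i^2+2(S-k\mu)^2 .
\end{equation}
The left side has mean $k^3\mu^2\,\EE[W_1^2]$, by symmetry. The right side
has mean $2k(\mu^2+\sigma^2)+2k\sigma^2$. Therefore
\begin{equation}
\label{eq:link}
\Pr[\text{the link succeeds}]\le\EE[(bW_1)^2]\le\frac{c}{k^2}.
\end{equation}

The $k$ receivers see disjoint collections of gains, so their successes
are independent. The fixed set is thus valid with probability at most
$(c/k^2)^k$. There are at most $\binom Nk\le(eN/k)^k$ such sets, and one
of them is valid if $K\ge k$. This proves \eqref{eq:main}. For the three
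protocols, fix any $\varepsilon>0$.

\smallskip
\emph{Single-hop Schemes:} Take $N=n$ in \eqref{eq:main}. For
$k\ge(1+\varepsilon)(ecn)^{1/3}$,
\[
\Pr[K\ge k]\le(1+\varepsilon)^{-3k}.
\]
The smallest such integer $k$ gives the claim.

\smallskip
\emph{Two-hop Schemes:} In either hop, take $N=nm$ and $k=m$. For
$m\ge(1+\varepsilon)(ecn)^{1/2}$,
\[
\Pr[K\ge m]\le\Bigl(\frac{ecn}{m^2}\Bigr)^m\le(1+\varepsilon)^{-2m}.
\]
The sum of these bounds over all such $m$ is $e^{-\Omega(n^{1/2})}$.
Outside an event of that probability, none of these values of $m$ is
supported.

\smallskip
\emph{Multihop Schemes:} Every delivered packet crosses a hop from the
sources to a relay layer and a hop from a relay layer to the destinations.
These are the two hops of a two-hop scheme. Intermediate hops only add
constraints, so they cannot improve the scaling.
\end{IEEEproof}

\smallskip
The following remarks are not needed for the theorem.

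\begin{remark}[Average throughput]
\label{rmk:avg}
By \eqref{eq:main}, $\Pr[K\ge k]\le2^{-k}$ once $k^3\ge2ecN$. Summing over
$k\ge1$ gives
\begin{equation}
\label{eq:avg}
\EE[K]\le(2ecN)^{1/3}+1 .
\end{equation}
So the average throughput is $O(n^{1/3})$ for one hop, and $O((nm)^{1/3})$
with any number $m$ of relays per layer. Suppose that a relaying scheme
carries $t\ge\delta m$ packets per slot on average, for a fixed
$\delta>0$. Then $t\le(2ecnt/\delta)^{1/3}+1$, so $t=O(n^{1/2})$. The
square-root bound therefore holds even when only a fixed fraction of the
relays succeed.
\end{remark}

\begin{remark}[Low rates]
\label{rmk:low}
If $\beta_0<1$, a receiver may decode several packets. Each needs a share
above $1/b$, so there are at most $b$ of them. Assign each decoded packet
to one receiver that decodes it, and keep one packet per receiver. This
leaves a valid set, so a hop carries at most $bK$ packets. Carrying $m$
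packets through $m$ relays thus requires $K\ge k=\lceil m/b\rceil$. Since
$N=nm\le nbk$, this has probability at most $(ecbn/k^2)^k$, and again
$m=O(n^{1/2})$. A footnote in \cite{CHSPS} anticipates this extension.
\end{remark}

\begin{remark}[No concentration is involved]
The derivation of \eqref{eq:link} needs only that $X_1,\dots,X_k$ be
exchangeable and uncorrelated. Under these hypotheses the tail estimate
behind the original proof can fail. For even $k$, let the vector of gains
be all zeros or all ones, each with probability $1/(2k)$. Otherwise, let
it be a uniformly random binary vector with $k/2$ ones. Then
$\EE[X_1]=1/2$ and
\[
\EE[X_1X_2]=\frac1{2k}+\frac{k-2}{4k}=\frac14 ,
\]
so \eqref{eq:link} applies. Yet the interference vanishes with probability
at least $1/(2k)$. A bound that includes the probability of small
interference as a separate term cannot give $O(1/k^2)$ here.
\end{remark}

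\section{Beyond $n^{1/2}$ With Spare Relays}
\label{sec:relays}

Both the proof in \cite{CHSPS} and ours tie the number of relays to the
number of concurrent transmissions. Some such condition is necessary:
with many idle relays to choose from, the $O(n^{1/2})$ bound is false.

\begin{example}
Take $m=n$, $\beta_0=1$, and $\rho\ge1$. Put $a=2n^{2/3}$ and
$p=1/(1+a^2)$. Let each link be \emph{strong}, with gain $1+a$, with
probability $p$, and let it have gain $1-1/a$ otherwise. This is the usual
extremal law for the one-sided Chebyshev inequality, and it has
$\mu=\sigma=1$. In either hop, a receiver with a strong incoming link
feeds back the index of one such transmitter, much as in \cite{CHSP}.
Exactly the requested transmitters are switched on.

Call the link $(i,j)$ \emph{good} if three independent events occur:
\begin{enumerate}
\item It is strong. This has probability $p\ge n^{-4/3}/5$.
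\item No other link at $i$ or at $j$ is strong. This has probability at
least $1-2np\ge1/2$.
\item At most $a$ of the links avoiding both $i$ and $j$ are strong. By
Markov's inequality, this has probability at least $1-n^2p/a\ge7/8$.
\end{enumerate}
A good link is requested and has at most $a$ interferers, each of gain
below $1$. Its SINR is at least $(1+a)/(1/\rho+a)\ge1$, so it succeeds.
Good links share no nodes, and their expected number is at least
$\frac7{80}n^{2/3}$.

With buffering relays, \cite{CHSPS} defines the two-hop average throughput
as half the smaller of the two hop averages. Here it is $\Omega(n^{2/3})$,
which matches the order of the upper bound \eqref{eq:avg} for $N=n^2$.
\end{example}

\section{Concluding Remarks}
\label{sec:end}

The converse of \cite{CHSPS} follows from one fact: among $k$ concurrent
signals, the share of any one has second moment $O(1/k^2)$. A hop with $N$
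admissible links can therefore carry only $k=O(N^{1/3})$ packets. Direct
transmission has $N=n$, which gives the exponent $1/3$. Transmission
through $k$ relays has $N=nk$, which gives the exponent $1/2$. We have not
tried to optimize the constant $c$.

\end{document}
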